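# The Reiner–Rhoades conjecture for classical alcoved polytopes, Horn polytopes and transportation polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konoike, Miyashita and Tani proved the Reiner–Rhoades conjecture on harmonic algebras for alcoved polytopes of type $A$. We attach an index $\eta$, the value of a linear program, to any integer system of inequalities in $n$ variables, and we prove the conjecture whenever $\eta<n/(n-1)$. This covers alcoved polytopes of types $A,B,C,D,G_2$ and polytopes defined by Horn inequalities. The bound is nearly sharp: for even $n\ge4$ there are counterexamples with $\eta\le n/(n-2)$. We also prove the conjecture for transportation polytopes and determine every initial algebra in type $B$. Finally, we show that the conjecture fails for generalized permutohedra.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero and let $n\ge2$. Let $M$ be a lattice with $\mathbb Z^n\subseteq M\subset\mathbb Q^n$, and let $N\subseteq\mathbb Z^n$ be its dual. The main case is $M=N=\mathbb Z^n$.

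For a finite set $Z\subset M$, let $L(Z)\subset\Bbbk[M]$ be the span of the monomials $z^u$ with $u\in Z$. Substituting $z^u=\exp(u\cdot y)$ expands a Laurent polynomial $f$ at the identity $e$ of the torus, as a series in $y_1,\dots,y_n$. Its first nonzero homogeneous part is the *lowest form* of $f$, and the degree of this form is $\operatorname{ord}f$. The *harmonic space* $V_Z$ is the span of the lowest forms of the elements of $L(Z)$. It has dimension $|Z|$ and agrees with the space defined by orbit harmonics [RR, Corollary 4.4 and Lemma 4.6].

For a rational polytope $P\subset\mathbb R^n$ of dimension $d$, the *harmonic algebra* and its *interior ideal* are
$$
\mathcal H_P=\bigoplus_{m\ge0}y_0^m\,V_{mP\cap M},\qquad
\overline{\mathcal H}_P=\bigoplus_{m\ge1}y_0^m\,V_{\operatorname{relint}(mP)\cap M}.
$$
They are bigraded by $\deg y_0=(1,0)$ and $\deg y_i=(0,1)$, and they are invariant under integral affine equivalence. Their Hilbert series are the graded Ehrhart series $\mathrm E_P(t,q)$ and $\overline{\mathrm E}_P(t,q)$. Consider the following property.

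> **(RR)** The algebra $\mathcal H_P$ is finitely generated and Cohen–Macaulay, and $\omega_{\mathcal H_P}\cong\overline{\mathcal H}_P(0,-d)$.

By [St, Theorem 6.1], (RR) implies that both series are rational and that
$$
q^d\,\overline{\mathrm E}_P(t,q)=(-1)^{d+1}\mathrm E_P(t^{-1},q^{-1}).
$$

### Previous results

Reiner and Rhoades conjectured (RR), with an unspecified shift, for all lattice polytopes [RR, Conjecture 5.5]. They proved it for antiblocking polytopes and order polytopes. Cavey [Ca] identified $\mathcal H_P$ with an associated graded ring of the Ehrhart ring. Using blow-ups of toric surfaces, he found lattice triangles for which $\mathcal H_P$ is not finitely generated. The problem is therefore to decide which polytopes satisfy (RR).

Crowley and Partida [CP] proved (RR) for unimodular zonotopes. Libman and Miller [LM] proved finite generation for hypersimplices. Konoike, Miyashita and Tani [KMT] proved (RR) for all type $A$ alcoved polytopes, and showed that the initial algebras are normal semigroup rings given by coordinate compression. Miyashita [Mi] then showed that the canonical module formula always follows from the other two assertions of (RR).

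### New results

Throughout, we consider a nonempty polytope
$$
P=\{x\in\mathbb R^n:\ a\cdot x\le b_a\ \text{ for all }a\in U\},\tag{1}
$$
where $U$ is a finite set of primitive vectors of $N$ and each $b_a$ is an integer. Every lattice polytope has this form. We allow redundant inequalities, nonintegral vertices and $\dim P<n$.

Write $c^\pm=\max(\pm c,0)$. The *index* of $U$ is
$$
\eta(U)=\min_{\theta\in[0,1]^n}\ \max_{a\in U}\ h_\theta(a),\qquad
h_\theta(a)=\sum_{i=1}^n\bigl(\theta_i\,a_i^++(1-\theta_i)\,a_i^-\bigr).
$$
This is a weighted version of the index that unifies Horn and two-variable constraints in complexity theory [BCHS, KiM].

**Theorem A.** *If $\eta(U)<n/(n-1)$, then $P$ satisfies* (RR).

An *alcoved polytope* of a root system $\Phi$ is a polytope (1) with $U\subseteq\Phi$, where $N$ is the root lattice and $M$ is the coweight lattice [LP].

**Corollary B.** *Property* (RR) *holds for the following polytopes.*

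1. *Alcoved polytopes of types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$.*
2. *Horn polytopes: polytopes* (1) *in which each $a\in U$ has at most one negative entry, and that entry is $-1$. The positive entries are unrestricted.*
3. *Lattice polygons in $\mathbb Z^2$ whose primitive edge normals satisfy $|a_1|+|a_2|\le3$.*

Class 2 alone contains all type $A$ alcoved polytopes and all antiblocking lattice polytopes.

Our method also applies to contingency tables, whose orbit harmonics rings were studied by Oh and Rhoades [OR].

**Theorem C.** *Let $P\ne\emptyset$ be the polytope of nonnegative real arrays on a Ferrers diagram with prescribed integer row and column sums. Then $P$ satisfies* (RR). *In particular,* (RR) *holds for Birkhoff polytopes, for transportation polytopes with integer margins, and for flow polytopes of complete acyclic graphs with integer netflows.*

Next we extend the description of initial algebras in [KMT]. For a finite set $Z\subset\mathbb Z^n$ and $r\ge0$, let $Z_r\subset\mathbb Z^{n-1}$ be the set of $x'$ such that $Z$ has more than $r$ points of the form $(x_1,x')$. Define the *compression* of $Z$ recursively by
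$$
\mathsf C(Z)=\{(r,\alpha'):\ r\ge0,\ \alpha'\in\mathsf C(Z_r)\},
$$
with $\mathsf C(Z)=Z$ in dimension zero. Then $|\mathsf C(Z)|=|Z|$.

**Theorem D.** *Let $M=\mathbb Z^n$, and let the polytope $P$ be defined by inequalities $\pm x_i\le b$ and $\pm x_i\pm x_j\le b$, with $i\ne j$ and integer right-hand sides. Let $\prec$ be any monomial order, with the coordinates numbered so that $y_1\prec\dots\prec y_n$. Then*
$$
\operatorname{in}_\prec\mathcal H_P=\Bbbk[\Gamma],\qquad
\Gamma=\{(m,\alpha):\ m\ge0,\ \alpha\in\mathsf C(mP\cap\mathbb Z^n)\}.
$$
*The semigroup $\Gamma$ is finitely generated and seminormal, and $\Bbbk[\Gamma]$ is Cohen–Macaulay. In type $A$, the semigroup $\Gamma$ is normal.*

The last theorem limits how far these results can be extended.

**Theorem E.**

1. *For every even $n\ge4$ there is a lattice polytope* (1) *with $\eta(U)\le n/(n-2)$ whose harmonic algebra is not finitely generated. Hence $1$ is the largest constant $c$ such that $\eta(U)\le c$ implies* (RR) *in all dimensions.*
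2. *There is a type $B_2$ alcoved lattice polygon whose harmonic algebra is not normal.*
3. *The harmonic algebra of any lattice polytope is a quotient of the harmonic algebra of a lattice generalized permutohedron. Hence* (RR) *fails for some generalized permutohedra.*

We do not settle types $F_4$, $E_6$, $E_7$, $E_8$, or the range between the two thresholds.

Outside type $A$ the initial algebras need not be normal, so the use of Hochster's theorem in [KMT] is not available. Instead we construct an anticanonical divisor of large multiplicity at $e$ on a toric variety. It shows that the blow-up at $e$ is of Fano type, and we obtain $\mathcal H_P$ from the Cox ring of that blow-up. The choice of divisor is inspired by Frobenius splittings of blow-ups [LMP] and by Payne's work on polytopes cut out by root systems [Pa].

## 2. A geometric criterion

We use the terminology of [KoM]. A normal projective variety $Y$ is *of Fano type* if there is an effective $\mathbb Q$-divisor $B$ such that $(Y,B)$ is klt and $-(K_Y+B)$ is ample. We need four known results over $\mathbb C$.

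**(F1)** Let $Y$ be $\mathbb Q$-factorial and of Fano type. Let $G_1,\dots,G_\rho$ be Weil divisors whose classes form a basis of $\operatorname{Cl}(Y)_{\mathbb Q}$. Then the Cox ring $\bigoplus_{m\in\mathbb Z^\rho}H^0(Y,\sum m_iG_i)$ is finitely generated and has log terminal singularities. See [BCHM, Corollary 1.3.2] and [GOST, Theorem 1.1 and §2.4].

**(F2)** Log terminal singularities are rational, and rational singularities are Cohen–Macaulay [KoM, Theorems 5.22 and 5.10]. If a torus acts on a finitely generated algebra with rational singularities, then the invariant ring is finitely generated and has rational singularities [Bo].

**(F3)** Let $g:X'\to X$ be a finite surjection of normal varieties, and let $\Delta,\Delta'$ be $\mathbb Q$-divisors, not necessarily effective, with $K_{X'}+\Delta'=g^*(K_X+\Delta)$. Then $(X',\Delta')$ is log canonical if and only if $(X,\Delta)$ is [KoM, Proposition 5.20].

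**(F4)** Let $S$ be a normal prime Cartier divisor on a normal $\mathbb Q$-factorial variety $W$. Let $B\ge0$ be a $\mathbb Q$-divisor whose support does not contain $S$. If $(S,B|_S)$ is log canonical, then $(W,S+B)$ is log canonical near $S$ [Ka].

All algebras below are defined over $\mathbb Q$. Finite generation, normality and the Cohen–Macaulay property can therefore be checked over $\mathbb C$.

### Setup

Since $P$ is nonempty and bounded, $U$ positively spans $\mathbb R^n$. On each ray $\mathbb R_{\ge0}(-a)$, $a\in U$, choose a generic rational point close to the unit sphere. These points are the vertices of a simplicial polytope with $0$ in its interior. The fan over its faces defines a projective $\mathbb Q$-factorial toric variety $X$ with character lattice $M$.

Let $D_a$ be the invariant prime divisor of the ray through $-a$, so that $z^u$ has order $-a\cdot u$ along $D_a$. Put $\partial X=\sum D_a=-K_X$ and $D=\sum b_aD_a$. Then
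$$
H^0(X,mD)=L(mP\cap M)\qquad(m\ge0).
$$

For Theorem D we need weights. Let $w\in\mathbb Z_{>0}^n$ be primitive and put $|w|=\sum w_i$. Giving $y_i$ degree $w_i$, define $\operatorname{ord}_w$, $V_Z^w$ and $\mathcal H_P^w$ as in Section 1. We still have $\dim V_Z^w=|Z|$.

Put $z_i=z^{e_i}$. The functions $z_i-1=y_i+y_i^2/2+\cdots$ are local coordinates at $e$, and $\operatorname{ord}_w$ is the monomial valuation with weights $w$ in these coordinates. Define the extended Rees algebra
$$
\mathcal R^w=\bigoplus_{m\ge0,\ j\in\mathbb Z}\{f\in L(mP\cap M):\operatorname{ord}_wf\ge j\}\,y_0^m\,\tau^{-j},
$$
where $\deg\tau=(0,-1)$. As in [Ca], taking lowest forms gives
$$
\mathcal R^w/\tau\mathcal R^w\cong\mathcal H_P^w.\tag{2}
$$
We omit $w$ from the notation when $w=(1,\dots,1)$.

**Proposition 2.1.** *Suppose that $\Delta$ is an effective $\mathbb Q$-divisor on $X$ such that*

- *$K_X+\Delta\sim_{\mathbb Q}0$;*
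- *$(X,\Delta)$ is log canonical;*
- *$\operatorname{ord}_w\Delta>|w|-1$.*

*Then $\mathcal R^w$ is finitely generated, normal and Cohen–Macaulay. Hence $\mathcal H_P^w$ is finitely generated and Cohen–Macaulay.*

*Proof.* If $P$ is a point, then $\mathcal R^w$ is a polynomial ring in two variables. So assume $\dim P\ge1$.

Let $\pi:Y\to X$ be the weighted blow-up of $e$ with weights $w$ in the coordinates $z_i-1$, and let $E$ be its exceptional divisor. Then $Y$ is projective and $\mathbb Q$-factorial, $-E$ is $\pi$-ample, $\operatorname{ord}_E=\operatorname{ord}_w$, and
$$
K_Y=\pi^*K_X+(|w|-1)E.
$$

*Step 1: $Y$ is of Fano type.* Choose an ample invariant $\mathbb Q$-divisor $G$ on $X$ with all coefficients in $(0,1)$. The toric pair $(X,\partial X-G)$ is klt [CLS, Proposition 11.4.24]. For a small rational $\varepsilon>0$ put
$$
\Delta'=(1-\varepsilon)\Delta+\varepsilon(\partial X-G).
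$$
Discrepancies are affine functions of the boundary, so $(X,\Delta')$ is klt. Also $-(K_X+\Delta')\sim_{\mathbb Q}\varepsilon G$.

Write $K_Y+B=\pi^*(K_X+\Delta')$. The coefficient of $E$ in $B$ is $(1-\varepsilon)\operatorname{ord}_w\Delta-|w|+1$, which is positive for small $\varepsilon$. Thus $B\ge0$ and $(Y,B)$ is klt. For rational $0<\delta\ll\varepsilon$, the pair $(Y,B+\delta E)$ is still klt, and
$$
-(K_Y+B+\delta E)\sim_{\mathbb Q}\varepsilon\,\pi^*G-\delta E
$$
is ample.

*Step 2: $\mathcal R^w$ is an invariant subring of a Cox ring.* We first show that $H^0(X,mD)=0$ for $m<0$. Suppose that $a\cdot u\le mb_a$ for all $a\in U$. Then every $x\in P$ satisfies $a\cdot(u+|m|x)\le0$ for all $a$, and so $u+|m|x=0$. This contradicts $\dim P\ge1$. In particular, the class of $D$ is not torsion.

The support of $D$ avoids $e$, so $\pi^*D$ is an integral Weil divisor. We obtain
$$
\mathcal R^w=\bigoplus_{(m,j)\in\mathbb Z^2}H^0(Y,\,m\pi^*D-jE).
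$$
Since $\operatorname{Cl}(Y)_{\mathbb Q}=\pi^*\operatorname{Cl}(X)_{\mathbb Q}\oplus\mathbb QE$, the classes of $\pi^*D$ and $E$ are independent. Extend them to a basis consisting of Weil divisors. Then $\mathcal R^w$ is the part of the corresponding Cox ring in which all the other degrees vanish, so it is a ring of torus invariants.

By (F1) and (F2), $\mathcal R^w$ is finitely generated and has rational singularities. It is therefore normal and Cohen–Macaulay. The last assertion follows from (2), because $\tau$ is a nonzerodivisor. ∎

The next lemma is a case of Miyashita's theorem [Mi, Corollary 3.2]. We include a short proof for completeness.

**Lemma 2.2.** *If $\mathcal R$ is finitely generated, normal and Cohen–Macaulay, then $P$ satisfies* (RR).

*Proof.* By (2), only the canonical module needs to be determined. Let $r\ge1$ be minimal such that the affine hull of $rP$ meets $M$. Only the dilates $mP$ with $r\mid m$ contain lattice points. Replace $P$ by $rP$, translate, and pass to the lattice of the affine hull. We may then assume that $P$ is full-dimensional in $\mathbb R^d$, with lattice $\mathbb Z^d$.

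Let $A=\bigoplus_m L(mP\cap\mathbb Z^d)\,y_0^m$ be the Ehrhart ring and let $\overline A$ be its interior ideal. Then $\mathcal R[\tau^{-1}]=A[\tau^{\pm1}]$. Put $\overline{\mathcal R}=\mathcal R\cap\overline A[\tau^{\pm1}]$. As in (2), we have $\overline{\mathcal R}/\tau\overline{\mathcal R}\cong\overline{\mathcal H}_P$.

Substitute $z_i=1+\tau\xi_i$, and let $\nu$ be the $\tau$-adic valuation of $\Bbbk(y_0,\xi,\tau)$. For elements of $A[\tau^{\pm1}]$ we have
$$
\nu\Bigl(\sum f_{m,j}\,y_0^m\tau^{-j}\Bigr)=\min_{m,j}\,(\operatorname{ord}f_{m,j}-j).
$$
Indeed, the terms attaining the minimum have leading coefficients of distinct bidegrees in $(y_0,\xi)$, so they cannot cancel. Hence $\nu$ is the valuation of the height one prime $\tau\mathcal R$.

The bigraded module $\omega_{\mathcal R}$ consists of the rational top differential forms that are regular in codimension one. Consider the form of bidegree zero
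$$
\Omega=\frac{dy_0}{y_0}\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}\wedge\frac{d\tau}{\tau}.
$$
By the Danilov–Stanley theorem [BH, Theorem 6.3.5], $g\Omega$ is regular at all height one primes other than $\tau\mathcal R$ exactly when $g\in\overline A[\tau^{\pm1}]$. At $\tau\mathcal R$, the form $\Omega$ is a unit times $\tau^{d-1}\,dy_0\wedge d\xi_1\wedge\dots\wedge d\xi_d\wedge d\tau$. So regularity there means $\nu(g)\ge1-d$. Therefore $\omega_{\mathcal R}=\tau^{1-d}\,\overline{\mathcal R}\,\Omega$.

Since $\mathcal R$ is Cohen–Macaulay, adjunction gives
$$
\omega_{\mathcal H_P}\cong\tau^{-1}\omega_{\mathcal R}/\omega_{\mathcal R}\cong\tau^{-d}\,\overline{\mathcal R}\big/\tau^{1-d}\,\overline{\mathcal R}\cong\overline{\mathcal H}_P(0,-d).\qquad∎
$$

## 3. Proofs of Theorem A and Corollary B

The index is the value of a rational linear program, so it is rational and is attained at a rational point $\theta$. Fix such a $\theta$ and put $c=1/\max(1,\eta(U))$.

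**Lemma 3.1.** *There is an effective $\mathbb Q$-divisor $\Delta$ on $X$ such that $K_X+\Delta\sim_{\mathbb Q}0$, the pair $(X,\Delta)$ is log canonical, and $\operatorname{ord}_w\Delta=c\,|w|$ for every $w$.*

*Proof.* On any complete toric variety $W$ with character lattice $M$ or $\mathbb Z^n$, define
$$
\Delta_W=\partial W+c\sum_{i=1}^n\bigl(\operatorname{div}(z_i-1)-(1-\theta_i)\operatorname{div}z_i\bigr).
$$
With $K_W=-\partial W$, the divisor $K_W+\Delta_W$ is a rational combination of principal divisors, given by the same expression for every $W$. Set $\Delta=\Delta_X$. Then $K_X+\Delta\sim_{\mathbb Q}0$.

On the torus, $\Delta=c\sum\{z_i=1\}$. Hence $\operatorname{ord}_w\Delta=c|w|$.

Along $D_a$, the function $z_i$ has order $-a_i$ and $z_i-1$ has order $-a_i^+$. So the coefficient of $D_a$ in $\Delta$ is
$$
1+c\sum_i\bigl(-a_i^++(1-\theta_i)a_i\bigr)=1-c\,h_\theta(a)\ \ge\ 0.
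$$
Thus $\Delta$ is effective.

It remains to prove that $(X,\Delta)$ is log canonical. On $W_0=(\mathbb P^1)^n$, with character lattice $\mathbb Z^n$, we have
$$
\Delta_{W_0}=\sum_i\Bigl(c\,\{z_i=1\}+\bigl(1-c(1-\theta_i)\bigr)\{z_i=0\}+(1-c\,\theta_i)\{z_i=\infty\}\Bigr).
$$
This divisor has simple normal crossings and coefficients at most $1$. So $(W_0,\Delta_{W_0})$ is log canonical.

Let $W_1$ be the toric variety with the same fan and with character lattice $M$. Under the finite map $W_1\to W_0$, the divisor $K_{W_0}+\Delta_{W_0}$ pulls back to $K_{W_1}+\Delta_{W_1}$. By (F3), $(W_1,\Delta_{W_1})$ is log canonical. Finally, $K_X+\Delta$ and $K_{W_1}+\Delta_{W_1}$ have the same pullback to any common resolution. The two pairs therefore have the same discrepancies. ∎

*Proof of Theorem A.* If $\eta(U)<n/(n-1)$, then $cn>n-1$. Apply Lemma 3.1 and Proposition 2.1 with $w=(1,\dots,1)$, and then Lemma 2.2. ∎

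If $\eta(U)\le1$, then $c=1$ and every weight is allowed. We record this for Section 5.

**Corollary 3.2.** *If $\eta(U)\le1$, then $\mathcal H_P^w$ is finitely generated and Cohen–Macaulay for every $w$.*

*Proof of Corollary B.* For $\theta=(\frac12,\dots,\frac12)$ we have $h_\theta(a)=\frac12\|a\|_1$.

Realize $A_n$ as $\{\pm e_i,\ e_i-e_j\}$, and realize $B_n,C_n,D_n$ in their standard coordinates. In each case the roots lie in $\{\pm e_i,\ \pm2e_i,\ \pm e_i\pm e_j\}$. They are primitive in the root lattice, and the coweight lattice contains $\mathbb Z^n$. Thus $\eta\le1$.

In a basis consisting of two short roots at angle $60^\circ$, the roots of $G_2$ are
$$
\pm(1,0),\quad\pm(0,1),\quad\pm(1,-1),\quad\pm(1,1),\quad\pm(2,-1),\quad\pm(1,-2).
$$
Here, and in case 3, we get $\eta\le\frac32<2$.

In case 2 take $\theta=0$, which gives $h_\theta(a)=\sum a_i^-\le1$. ∎

## 4. Transportation polytopes

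We give a second way to construct the divisor in Proposition 2.1.

**Proposition 4.1.** *Let $P$ be as in* (1). *Suppose that there are a nonzero Laurent polynomial $f=\sum c_uz^u\in\mathbb Q[M]$ and an integer $r\ge1$ such that*

1. *$a\cdot u\le r$ for every $a\in U$ and every exponent $u$ of $f$;*
2. *$0$ is a vertex of the Newton polytope of $f$;*
3. *$\operatorname{ord}f>r(n-1)$.*

*Then $P$ satisfies* (RR).

*Proof.* Put $\Delta=\partial X+\frac1r\operatorname{div}f$. It is effective by condition 1, it satisfies $K_X+\Delta\sim_{\mathbb Q}0$, and $\operatorname{ord}\Delta>n-1$ by condition 3. By Proposition 2.1 and Lemma 2.2, it suffices to show that $(X,\Delta)$ is log canonical.

By condition 2 there is $\mu\in N$ with $\mu\cdot u>0$ for all nonzero exponents $u$ of $f$. On $X\times\mathbb A^1$, with coordinate $s$ on $\mathbb A^1$, put
$$
F=\sum c_u\,s^{\mu\cdot u}z^u,\qquad B=\partial X\times\mathbb A^1+\tfrac1r\operatorname{div}F.
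$$
By condition 1, $F$ is a section of the pullback of $\mathcal O_X(r\,\partial X)$, and $rB$ is its divisor of zeros. At $s=0$ this section is the constant $c_0\ne0$. So $B$ is effective, does not contain $X\times\{0\}$, and restricts there to $\partial X$.

The toric pair $(X,\partial X)$ is log canonical. By (F4), $(X\times\mathbb A^1,B)$ is log canonical near $X\times\{0\}$. Since $X$ is proper, it is log canonical over a neighbourhood of $0$ in $\mathbb A^1$. Over $s\ne0$, the torus action identifies this pair with $(X,\Delta)\times\mathbb G_m$. Hence $(X,\Delta)$ is log canonical. ∎

The product of minors used below is a standard device for symbolic powers of determinantal ideals; see [DMN].

*Proof of Theorem C.* Let the Ferrers diagram $\lambda$ have $k$ rows and $l$ columns. Let $M\subset\mathbb Z^\lambda$ be the lattice of integer arrays with all row and column sums zero. This is the cycle lattice of a connected bipartite graph, so its rank is
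$$
n=|\lambda|-(k+l-1).
$$
The polytope $P$ has integral vertices, by total unimodularity. If $n\le1$, then $P$ is a point or a lattice segment, and Corollary B applies. So assume $n\ge2$, and identify $M$ with $\mathbb Z^n$ by choosing a basis.

After translation by a lattice point $x^0\in P$, the polytope is cut out of $M_{\mathbb R}$ by the inequalities $-x_{ij}\le x^0_{ij}$. If the edge $(i,j)$ lies on a cycle, then $x_{ij}$ takes the value $1$ on $M$, so this functional is primitive. Otherwise it vanishes on $M$, and we discard the inequality. This puts $P$ in the form (1).

The diagram has $k+l-1$ nonempty diagonals $j-i=\delta$. Let $n_\delta$ be the number of cells on the diagonal $\delta$. These cells are consecutive, and the square that they span lies in $\lambda$. Let $Z_\delta$ be the matrix of variables $z_{ij}$ on this square, and set
$$
f=\prod_\delta\det Z_\delta\Big/\prod_{(i,j)\in\lambda}z_{ij}.
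$$
The denominator is the product of the diagonal terms of the determinants. All terms of one determinant have the same row and column sums, so $f\in\mathbb Q[M]$. We check the conditions of Proposition 4.1 with $r=1$.

1. Every exponent of $f$ has all entries at least $-1$.
2. By the rearrangement inequality, the diagonal term of each determinant is the unique term that maximizes $\sum ij\,u_{ij}$. So $0$ is a vertex of the Newton polytope of $f$.
3. Subtracting the first row of $Z_\delta$ from the others shows that $\det Z_\delta$ vanishes to order at least $n_\delta-1$ at the all-ones matrix. Hence $\operatorname{ord}f\ge\sum_\delta(n_\delta-1)=n$.

This proves (RR) for $P$. Rectangular diagrams give the transportation and Birkhoff polytopes.

Finally, let $(x_{ij})_{i<j}$ be a flow on a complete acyclic graph. Add diagonal entries $x_{ii}=C-\sum_{j>i}x_{ij}$, where $C$ is a large fixed integer. This is an integral affine equivalence from the flow polytope onto the polytope of nonnegative upper triangular arrays with fixed row and column sums. Reversing the columns turns the triangle into a Ferrers diagram. ∎

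## 5. Harmonic bases and initial algebras

We follow the strategy of [KMT], which lifts zonotopes one coordinate at a time. To handle signs, we replace their laminar families by centrally symmetric trees.

Call a finite set $Z\subset\mathbb Z^n$ *octagonal* if it is the set of integer solutions of a system as in Theorem D. The inequalities involving $x_1$ have the form $\phi\le x_1$ or $x_1\le\psi$. Here each $\phi$ and $\psi$ is $b$ or $b\pm x_j$, with $b\in\mathbb Z$ and $j\ge2$. We may assume that both kinds of inequality occur.

Let $\operatorname{pr}$ be the projection that forgets $x_1$. Its fibres in $Z$ are intervals of integers. The set $\operatorname{pr}(Z)$ is defined by the inequalities not involving $x_1$ together with all the inequalities $\phi\le\psi$. On integer points, $\pm2x_j\le b$ is equivalent to $\pm x_j\le\lfloor b/2\rfloor$. So $\operatorname{pr}(Z)$ is octagonal. It follows that
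$$
Z_r=\operatorname{pr}\bigl(Z\cap(Z-re_1)\bigr)\tag{3}
$$
is octagonal as well.

Let $I$ be a finite set. Call a finite set $\mathcal T\subset\mathbb Z^I$ a *tree* if joining its points at $\ell^1$-distance $1$ gives a tree whose path metric is the $\ell^1$-metric. A *$\mathcal T$-function* is a function $t\mapsto\gamma+p\cdot t$ on $\{0,1\}^I$, with $\gamma\in\mathbb Z$ and $p\in\mathcal T$. We order these functions pointwise.

**Lemma 5.1.** *Every nonempty finite family of $\mathcal T$-functions has a least upper bound among the $\mathcal T$-functions.*

*Proof.* Encode $\gamma+p\cdot t$ by the pair $(p,h)$, where $h=2\gamma+\sum_\ell p_\ell$ is twice its mean value. The pairs that occur are exactly those with $h\equiv\sum_\ell p_\ell\pmod2$. Minimizing a difference over the cube shows that
$$
(p,h)\le(p',h')\iff h'-h\ge\|p'-p\|_1.
$$
Given a family $(p^j,h^j)$, define on $\mathcal T$ the function
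$$
H(p)=\max_j\bigl(h^j+\|p-p^j\|_1\bigr).
$$
The upper bounds of the family are the pairs $(p,h)$ with $h\ge H(p)$.

The function $H$ is $1$-Lipschitz, and $H(p)\equiv\sum_\ell p_\ell\pmod2$. So $H$ changes by exactly $\pm1$ along each edge. It is also convex along every path, since it is a maximum of shifted distance functions on a tree.

Let $p^*$ minimize $H$. Along any path leaving $p^*$, the first increment of $H$ is $+1$. By convexity, so are all later increments. Thus $H(p)=H(p^*)+\|p-p^*\|_1$ for all $p\in\mathcal T$. This says that $(p^*,H(p^*))$ is the least upper bound. ∎

**Proposition 5.2.** *Let $Z$ be octagonal and let $\alpha\in\mathsf C(Z)$. There is an integral affine map*
$$
\Psi(t)=u+\sum_{\ell\in I}t_\ell v_\ell\qquad\text{with}\qquad\Psi(\{0,1\}^I)\subseteq Z,
$$
*such that the last nonzero entry of each $v_\ell$ equals $1$, and this entry is in position $i$ for exactly $\alpha_i$ indices $\ell$.*

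*Proof.* We use induction on $n\ge0$. We prove in addition that the coordinates of $\Psi$ are $\mathcal T$-functions for some tree $\mathcal T$ with $0\in\mathcal T=-\mathcal T$. For $n=0$ take $I=\emptyset$.

Write $\alpha=(r,\alpha')$. Apply the induction hypothesis to $\alpha'\in\mathsf C(Z_r)$, obtaining $I'$, $\Psi'$ and $\mathcal T'$. Consider the bounds $\phi\le x_1\le\psi$ in a system defining $Z\cap(Z-re_1)$, and substitute $(x_2,\dots,x_n)=\Psi'(t)$. Since $0\in\mathcal T'=-\mathcal T'$, all the bounds become $\mathcal T'$-functions. By (3), every $\phi$ is at most every $\psi$ on $\{0,1\}^{I'}$.

Let $\chi$ be the least upper bound of the functions $\phi$, given by Lemma 5.1. Then $\phi\le\chi\le\psi$ for all the bounds. Hence $(\chi(t),\Psi'(t))\in Z\cap(Z-re_1)$ for all $t\in\{0,1\}^{I'}$.

Add $r$ new parameters and set
$$
\Psi(t,t')=\bigl(\chi(t)+t'_1+\dots+t'_r,\ \Psi'(t)\bigr).
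$$
This map takes values in $Z$, because the fibres of $Z$ are intervals. The $r$ new direction vectors equal $e_1$. The old ones only acquire a first coordinate, so their last nonzero entries are unchanged.

It remains to enlarge the tree. Let $p\in\mathcal T'$ be the linear part of $\chi$, and put
$$
\mathcal T=(\mathcal T'\times\{0\})\ \cup\ \{\pm(p,1^k,0^{r-k}):\ 1\le k\le r\}.
$$
This attaches one path at $p$ and another at $-p$. The $\ell^1$-distance from $(p,1^k,0^{r-k})$ to an old point $(p',0)$ is $k+\|p-p'\|_1$. Its distance to $-(p,1^l,0^{r-l})$ is $k+\|2p\|_1+l$. These are the path distances, and distances within one new path are also correct. So $\mathcal T$ is a symmetric tree, and it contains the linear parts of all coordinates of $\Psi$. ∎

*Proof of Theorem D.* Let $Z=mP\cap\mathbb Z^n$. For $\alpha\in\mathsf C(Z)$, take $\Psi$ from Proposition 5.2 and put
$$
f_\alpha=z^u\prod_{\ell\in I}(z^{v_\ell}-1)\in L(Z).
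$$
Its lowest form is $g_\alpha=\prod_\ell(v_\ell\cdot y)$, and $\operatorname{in}_\prec g_\alpha=y^\alpha$. There are $|Z|$ such forms, and their initial monomials are distinct. So they form a basis of $V_Z$. This gives $\operatorname{in}_\prec\mathcal H_P=\Bbbk[\Gamma]$.

Now take $w=(n,n-1,\dots,1)$. The lowest $w$-form of $z^{v_\ell}-1$ is $y_i$, where $i$ is the position of the last nonzero entry of $v_\ell$. So the lowest $w$-form of $f_\alpha$ is $y^\alpha$. Comparing dimensions gives $\Bbbk[\Gamma]=\mathcal H_P^w$. Since $\eta\le1$, Corollary 3.2 shows that this ring is finitely generated and Cohen–Macaulay.

For seminormality, put $k=3$ and let $\rho(x)$ be the integer nearest to $x/3$, for $x\in\mathbb Z$. The function $\rho$ is odd and nondecreasing, and $\rho(x+k)=\rho(x)+1$. Applied to each coordinate, it therefore maps $kmP\cap\mathbb Z^n$ into $mP\cap\mathbb Z^n$.

If $Z'$ and $Z$ are octagonal and $\rho(Z')\subseteq Z$, then (3) gives $\rho(Z'_{kr})\subseteq Z_r$. By induction on $n$, an integer vector $\alpha$ with $k\alpha\in\mathsf C(Z')$ lies in $\mathsf C(Z)$. Hence $\gamma\in\mathbb Z^{n+1}$ and $3\gamma\in\Gamma$ imply $\gamma\in\Gamma$. In particular, $\Gamma$ is seminormal.

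In type $A$, oddness of $\rho$ is not needed. The same argument then works for every $k\ge1$ with $\rho(x)=\lfloor x/k\rfloor$. So $\Gamma$ is normal, as shown in [KMT]. ∎

## 6. Proof of Theorem E

We use Cavey's theorem that some lattice triangle $Q_0\subset\mathbb R^2$ has a harmonic algebra that is not finitely generated [Ca, Corollary 1.5].

### Part 1

Write $n=2(k+1)$. Use variables $x_{i,l}$ with $i\in\{1,2\}$ and $0\le l\le k$, and put $\theta_{i,l}=l/k$. Impose the inequalities
$$
\pm(x_{i,l}-x_{i,l-1})\le0\qquad(1\le l\le k).
$$
Their normals have $h_\theta=1\pm1/k$.

Next impose the three facet inequalities $a_1x_1+a_2x_2\le b$ of $Q_0$. In each one, replace $x_i$ by $x_{i,0}$ if $a_i\ge0$, and by $x_{i,k}$ if $a_i<0$. The resulting normals are primitive and have $h_\theta=0$.

This system has index at most $1+1/k=n/(n-2)$. It defines a polytope integrally affinely equivalent to $Q_0$. ∎

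### Part 2

Let $P=\{|x_1|+|x_2|\le1\}$. Then $V_{P\cap\mathbb Z^2}$ has basis $1,y_1,y_2,y_1^2,y_2^2$. The element
$$
y_0y_1y_2=(y_0y_1)(y_0y_2)/y_0
$$
lies in the fraction field of $\mathcal H_P$ but not in $\mathcal H_P$. Its square $(y_0y_1^2)(y_0y_2^2)$ lies in $\mathcal H_P$. ∎

In this example $y_0\in\overline{\mathcal H}_P$. So the inclusion $y_1\cdots y_n\overline{\mathcal H}_P\subseteq\mathcal H_P$ of [KMT] also fails in type $B$.

### Part 3

The construction is suggested by the relation between toric blow-ups and $\overline M_{0,n}$ [CT], and by the description of divisors on $\overline M_{0,n}$ through translation-invariant polynomials [DGJ]. For a vector $u$ and a set of indices $B$, write $u(B)=\sum_{i\in B}u_i$.

*Step 1: a normal form.* Let $Q$ be a lattice polytope. After translation, $Q\subseteq[0,C]^d$ for some positive integers $C$ and $d$. Choose $k\ge1$ such that $Q$ is defined by integer inequalities whose coefficients have absolute value at most $k$.

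Embed $Q$ in $\mathbb R^S$, where $|S|=2kd$, using $k$ copies of each of the functions $x_i$ and $C-x_i$ as coordinates. Put $b=kdC$ and $g(B)=\min_{u\in Q}u(B)$. We claim that
$$
Q=\{u\in\mathbb R^S:\ u(S)=b,\ \ u(B)\ge g(B)\text{ for all }B\subseteq S\}.
$$
Indeed, on the right side any copy of $x_i$ and any copy of $C-x_i$ have sum at least $C$. The equation $u(S)=b$ forces equality in all these inequalities. Each defining inequality of $Q$ is then a lower bound on some $u(B)$, which proves the claim.

*Step 2: translation-invariant polynomials.* Let $S'=S\sqcup\{0,1,2,3\}$. For $B\subseteq S'$, let $\delta_B\subseteq\mathbb A^{S'}$ be the subspace on which the coordinates $z_i$, $i\in B$, are all equal.

Let $\varphi:2^{S'}\to\mathbb Z_{\ge0}$ vanish on sets of size at most one. Let $W_m(\varphi)$ be the space of forms in the variables $z_i$, $i\in S'$, that

- have degree $m\varphi(S')$,
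- are invariant under translation along $\mathbf 1=(1,\dots,1)$, and
- vanish to order at least $m\varphi(B)$ along $\delta_B$ for every $B$.

Then $W(\varphi)=\bigoplus_{m\ge0}W_m(\varphi)$ is an algebra. We choose
$$
\varphi(B\cup\{0\})=g(B)\ \ (B\subseteq S),\qquad
\varphi(\{1,2,3\})=\varphi(S\cup\{1,2\})=b,\qquad
\varphi(S')=2b,
$$
and $\varphi=0$ on all other sets.

Translation-invariant polynomials are the polynomials in
$$
x_i=z_i-z_0\ \ (i\in S),\qquad\sigma=z_1-z_0,\qquad\xi=z_2-z_1,\qquad\zeta=z_3-z_1.
$$
The conditions for $S\cup\{0\}$ and $\{1,2,3\}$ force a form of degree $2mb$ to be
$$
G=\sum_{j=0}^{mb}F_j(x)\,\xi^{mb-j}\zeta^j,
$$
with each $F_j$ homogeneous of degree $mb$. By Step 1, the conditions for the sets $B\cup\{0\}$ say that $F_j\in L(mQ\cap\mathbb Z^S)$. The subspace $\delta_{S\cup\{1,2\}}$ is $\{x=\sigma\mathbf 1,\ \xi=0\}$, so its condition says that $\operatorname{ord}F_j\ge j$ for all $j$.

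A nonzero form of degree $mb$ has order at most $mb$ at $\mathbf 1$. Hence $W(\varphi)$ is isomorphic to the part $j\ge0$ of the extended Rees algebra of $Q$. By (2), it surjects onto $\mathcal H_Q$.

*Step 3: making $\varphi$ supermodular.* Put $\varphi'(B)=\varphi(B)+\ell\binom{|B|}2$. We have
$$
\binom{|B\cup B'|}2+\binom{|B\cap B'|}2-\binom{|B|}2-\binom{|B'|}2=|B\setminus B'|\cdot|B'\setminus B|,
$$
so $\varphi'$ is supermodular for a large integer $\ell$.

The Vandermonde product $\Lambda=\prod_{i<j}(z_i-z_j)$ is translation invariant and has order $\binom{|B|}2$ along $\delta_B$. The conditions for two-element sets show that every element of $W_m(\varphi')$ is divisible by $\Lambda^{\ell m}$. So multiplication by $\Lambda^{\ell m}$ in degree $m$ is an algebra isomorphism $W(\varphi)\cong W(\varphi')$.

*Step 4: the permutohedron.* Let $\beta=\varphi'(S')$ and
$$
P=\{u\in\mathbb R^{S'}:\ u(S')=\beta,\ \ u(B)\ge\varphi'(B)\text{ for all }B\subseteq S'\}.
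$$
Since $\varphi'$ is integral and supermodular, $P$ is a lattice generalized permutohedron [Ed].

The elements of $L(mP\cap\mathbb Z^{S'})$ are forms of degree $m\beta$. A nonzero form of this degree has order at most $m\beta$ at $\mathbf 1$, with equality exactly when it is translation invariant. For a translation-invariant form, the order along $\delta_B$ equals the order along $\{z_i=0:i\in B\}$. This is the minimum of $u(B)$ over its exponents $u$.

It follows that $\mathcal H_P$ is concentrated in bidegrees $(m,j)$ with $j\le m\beta$, and that its component of bidegree $(m,m\beta)$ is $W_m(\varphi')$. The components with $j<m\beta$ span an ideal, and the quotient by this ideal is $W(\varphi')$. We obtain surjections of algebras
$$
\mathcal H_P\twoheadrightarrow W(\varphi')\cong W(\varphi)\twoheadrightarrow\mathcal H_Q.
$$
For $Q=Q_0$, the algebra $\mathcal H_P$ is therefore not finitely generated. ∎
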